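\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\title{From finite to infinite multiple coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that every sufficiently thick covering by finitely many translates of a set $S$ splits into two coverings. We show that the same is then true for countably many translates. P\'alv\"olgyi conjectured this for a class of ``nice'' planar sets; we need no assumption on $S$. The result follows from a compactness theorem for colorings of countable hypergraphs with infinite edges. As an application, we decompose arbitrary thick coverings by translates of a closed convex polygon, by closed octants, and by homothets of a closed triangle into any prescribed finite number of coverings. In the last two cases, an infinite-fold covering need not split into infinitely many coverings.
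\end{abstract}

\section{Introduction}

The question of when a thick covering splits into two coverings was raised by J.~Pach in 1980 \cite{P80}; see \cite{D25} for a recent survey. A family of sets is an {\em $m$-fold covering} of a set $Y$ if it covers each point of $Y$ at least $m$ times, and an {\em infinite-fold covering} if it covers each point of $Y$ infinitely many times. Our families may contain repeated members. The problem has three versions, according to the size of the family.

\begin{defi}
A set $S\subset\mathbb{R}^d$ is finite-cover-decomposable if there is an $m$ such that, for every $Y\subset\mathbb{R}^d$, every $m$-fold covering of $Y$ by finitely many translates of $S$ splits into two coverings of $Y$. If this holds with countably many translates, then $S$ is countable-cover-decomposable. If it holds with any number of translates, then $S$ is totally cover-decomposable.
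\end{defi}

Most of what is known concerns the finite version. It was established for centrally symmetric convex polygons by Pach \cite{P86}, for triangles by G.~Tardos and G.~T\'oth \cite{TT07}, and for all convex polygons by D.~P\'alv\"olgyi and T\'oth \cite{PT10}. M.~Gibson and K.~Varadarajan \cite{GV11} showed that for convex polygons, thickness $O(k)$ is enough to obtain $k$ coverings. B.~Keszegh and P\'alv\"olgyi \cite{KP12} settled the case of octants in space, and with it the case of homothets of a triangle. On the other hand, concave quadrilaterals \cite{PTT09} and discs \cite{PP16} are not finite-cover-decomposable.

The usual compactness argument extends the positive results to families in which each point is covered finitely many times. It breaks down at a point covered infinitely many times. Each finite subfamily may cover this point in both colors, while in the limit one color disappears. P\'alv\"olgyi \cite[Section 4.2.1]{Pa10} proved that the countable and the total versions are equivalent for open planar sets and for the closed planar sets he called {\em nice}, which include polygons and convex bodies. He conjectured that for nice sets the finite and the countable versions are also equivalent. The closest earlier result is due to I.~Kov\'acs and T\'oth \cite{KT15}, who proved that closed, centrally symmetric convex polygons are totally cover-decomposable.

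We prove the conjecture, in a form that involves no geometry. Say that a family is {\em $(k,m)$-decomposable} if it can be split into $k$ subfamilies, each of which covers every point that the family covers at least $m$ times.

\begin{thm}\label{main}
Let $k,m,r\ge2$, and let $\mathcal S$ be a countable family of arbitrary sets. If every finite subfamily of $\mathcal S$ is both $(2,m)$-decomposable and $(k,r)$-decomposable, then $\mathcal S$ is $(k,\,5m^{m+1}kr)$-decomposable.
\end{thm}

The case $k=2$, $r=m$ gives the first statement below. The second follows from the first and the quoted results of \cite{Pa10}.

\begin{cor}\label{equiv}
A set $S\subset\mathbb{R}^d$ is finite-cover-decomposable if and only if it is countable-cover-decomposable. For open planar sets and nice closed planar sets, both properties are equivalent to total cover-decomposability.
\end{cor}

We also obtain decompositions into many coverings, with no restriction on the size of the family.

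\begin{thm}\label{geom}
{\rm (a)} For every closed convex polygon $S$ there is a constant $c_S$ such that every family of translates of $S$ is $(k,c_Sk^2)$-decomposable for every $k\ge2$.

{\rm (b)} There is a constant $c$ such that every family of translates of a closed octant, and every family of positive homothets of a closed triangle, is $(k,ck^{6.09})$-decomposable for every $k\ge 2$.
\end{thm}

Infinite-fold coverings were studied systematically by M.~Elekes, T.~M\'atrai and L.~Soukup \cite{EMS11}. For translates of a closed, centrally symmetric convex polygon, such a covering always splits into two infinite-fold coverings \cite{KT15}. This stronger conclusion cannot be added to our theorems.

\begin{thm}\label{example}
There is an infinite-fold covering of the plane by positive homothets of a closed triangle that cannot be split into two infinite-fold coverings. In particular, it splits into $k$ coverings for every finite $k$, but not into infinitely many.
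\end{thm}

In the last section we compare the three versions and say what remains open.

\section{Countable coverings; Proof of Theorem \ref{main}}

\subsection{The dual problem, closed hypergraphs}

Let $H$ be a hypergraph on the vertex set $V$; its edges may be infinite. A coloring of $X\subset V$ with $k$ colors is {\em $m$-good} if $E\cap X$ contains all $k$ colors for every edge $E$ with $|E\cap X|\ge m$. We call $H$ {\em finitely $(k,m)$-colorable} if every finite $X\subset V$ has an $m$-good coloring with $k$ colors.

\begin{thm}\label{dual}
Let $k,m,r\ge2$ and $M=5m^{m+1}kr$. If a hypergraph on a countable set $V$ is finitely $(2,m)$-colorable and finitely $(k,r)$-colorable, then $V$ has an $M$-good coloring with $k$ colors.
\end{thm}

\noindent{\bf Proof of Theorem \ref{main} from Theorem \ref{dual}.}
Take the members of $\mathcal S$ as vertices. For each point $x$, let the members containing $x$ form an edge. A subfamily is $(k,m)$-decomposable exactly when it has an $m$-good coloring with $k$ colors. $\Box$

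\medskip

For finite $V$, Theorem \ref{dual} is trivial, so we take $V=\mathbb N=\{0,1,\ldots\}$. Identify the subsets of $V$ with the points of the compact space $\{0,1\}^V$, and call a hypergraph {\em closed} if its edges form a closed subset of this space. Replacing the set of edges by its closure creates no new intersections with finite sets. Hence we may assume that our hypergraph is closed. For $W\subset V$, the {\em trace} on $W$ is the hypergraph with edges $E\cap W$. It is again closed, being a continuous image of a compact set, and it inherits finite colorability.

The finite edges are handled by the argument of de Bruijn and Erd\H os \cite{BE51}.

\begin{claim}\label{compact}
In a finitely $(k,m)$-colorable hypergraph, every set $X$ of vertices has a coloring with $k$ colors such that $F\cap X$ contains all colors for every finite edge $F$ with $|F\cap X|\ge m$.
\end{claim}

\begin{proof}
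Each such $F$ imposes a closed condition on the compact space of colorings of $X$. Finitely many of these conditions can be met at once, by an $m$-good coloring of the union of the corresponding sets $F\cap X$.
\end{proof}

For the infinite edges we set aside special vertices, taking care that enough vertices are left over for the finite edges. The main step is the following lemma.

\begin{defi}
Let $W\subset\mathbb N$ be the union of nonempty finite sets $J_0,J_1,\ldots$, where all elements of $J_i$ are smaller than all elements of $J_{i+1}$. An edge of a hypergraph on $W$ is a ray starting at $n$ if it meets $J_i$ precisely for $i\ge n$.
\end{defi}

\begin{lem}\label{key}
Let $W=J_0\cup J_1\cup\cdots$ be as above, let $m\ge2$, and consider a closed, finitely $(2,m)$-colorable hypergraph on $W$. For any positive integers $N$ and $r$ there is a set $Z\subset W$ that meets every ray, such that every edge $F$ with $|F\setminus Z|<r$ has the following properties.

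{\rm (i)} $|F\cap Z\cap J_i|\le m^2r$ for every $i$.

{\rm (ii)} If $|F|\le N$, then $|F\cap Z|\le m^2|F\setminus Z|+4m^{m+1}$.
\end{lem}

The point is that the bounds do not depend on $N$. We prove the lemma in the next two subsections, where its hypergraph and parameters are fixed. Write $W_{\ge n}=J_n\cup J_{n+1}\cup\cdots$. For a finite set $P\subset W$, let $h(P)$ be the least $n$ with $P\cap W_{\ge n}=\emptyset$.

\subsection{Some properties of rays}

Since the sets $J_i$ are finite, the rays starting at a given $n$ form a compact family. We first deal with one compact family.

\begin{claim}\label{block}
Let $\mathcal K$ be a compact family of edges, and let $D\subset W$ meet each of them in an infinite set. For every $j\ge0$ there are finite sets $B\subset G\subset D$ such that $B$ meets every member of $\mathcal K$, and every edge $F$ for which $d=|F\cap(G\setminus B)|$ is less than $j$ satisfies
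$$|F\cap B|\le m^2d+m.$$
\end{claim}

\begin{proof}
We use induction on $j$, for all $D$ simultaneously. The open sets $\{E: z\in E\}$, $z\in D$, cover $\mathcal K$. So some finite subset of $D$ meets every member of $\mathcal K$. For $j=0$ we take this set as both $B$ and $G$.

Suppose that the claim holds for $j$. Apply it $m$ times, each time removing from $D$ the points already used. We obtain pairs $B_i\subset G_i$, $1\le i\le m$, with the $G_i$ pairwise disjoint. Let $G=\bigcup G_i$ and $B'=\bigcup B_i$. Take an $m$-good red-blue coloring of $B'$, and let $B$ be the set of red points. Every member of $\mathcal K$ has at least $m$ points in $B'$, so it meets $B$.

Let $F$ be an edge with $d=|F\cap(G\setminus B)|\le j$. If $|F\cap B'|<m$, we are done. Otherwise $F$ has a blue point in $B'$, so the numbers $d_i=|F\cap(G_i\setminus B_i)|$ add up to at most $d-1<j$. By induction,
$$|F\cap B|\le\sum_{i=1}^m(m^2d_i+m)\le m^2(d-1)+m^2=m^2d.\qedhere$$
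\end{proof}

\begin{claim}\label{classes}
The set $W$ can be partitioned into finitely many classes so that every edge with at most $N$ points has fewer than $m$ points in each class.
\end{claim}

\begin{proof}
Split $W$ into two parts by Claim \ref{compact}, then split each part in the same way, and so on. After $j$ rounds, an edge with at most $N$ points has at most $\max\{m-1,N-j\}$ points in each part. Stop after $N$ rounds.
\end{proof}

Fix such a partition. Next we define a notion of smallness. An {\em ideal} is a family of subsets of $W$ that contains all finite sets and is closed under taking subsets and finite unions. Consider all sequences of ideals $\mathcal I_0\subset\mathcal I_1\subset\cdots$ such that, for every $n$, no ray starting at $n$ belongs to $\mathcal I_n$. Taking each $\mathcal I_n$ to be the family of finite sets gives one such sequence. The condition is preserved under termwise unions of chains. By Zorn's lemma we can therefore fix a sequence that is maximal with respect to termwise inclusion. We call the members of $\mathcal I_n$ {\em $n$-small}. (A similar use of maximality is familiar from the theory of irresolvable spaces, going back to Hewitt \cite{H43}.)

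\begin{claim}\label{private}
If $T\subset W$ is not $n$-small, then there are $n'\ge n$ and a ray $U$ starting at $n'$ such that $U\setminus T$ is $n'$-small.
\end{claim}

\begin{proof}
For every $n'\ge n$, replace $\mathcal I_{n'}$ by the ideal generated by $\mathcal I_{n'}$ and $T$. The new sequence is increasing and strictly larger. Hence, for some $n'\ge n$, a ray starting at $n'$ is covered by $T$ and an $n'$-small set.
\end{proof}

Now we describe the finite sets that threaten to grow into an edge with many points in $Z$. A {\em word} is a finite sequence of distinct classes. For a word $w$, let $C(w)$ be the union of its classes. Initial segments are always meant in the natural order of $\mathbb N$.

\begin{defi}
A finite set $P\subset W$ is dangerous for the empty word if it is an initial segment of an edge with at most $N$ points.

Let $w=Cw'$ be a word with first class $C$. Let $T(P,w)$ be the set of all $z\in C$ such that $z=\max P'$ for some finite set $P'$ that is dangerous for $w'$ and has $P$ as a proper initial segment. The set $P$ is dangerous for $w$ if $T(P,w)$ is not $h(P)$-small.
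\end{defi}

\begin{claim}\label{subword}
If $P$ is dangerous for $w$, then it is dangerous for every word formed by consecutive terms of $w$, including the empty word. In particular, $|P|\le N$.
\end{claim}

\begin{proof}
It is enough to show that the first or the last term can be deleted. Let $w=Cw'$. Since $T(P,w)\ne\emptyset$, the set $P$ is an initial segment of some $P'$ that is dangerous for $w'$. If $w'$ is empty, then clearly $P$ is dangerous for $w'$. Otherwise the same follows from $T(P',w')\subset T(P,w')$ and $h(P)\le h(P')$.

For the last term we use induction on the length of $w$. Words of length one have just been treated. If $w'$ is nonempty and $w''$ is obtained by deleting its last term, then $T(P,Cw')\subset T(P,Cw'')$ by induction. So $P$ is dangerous for $Cw''$.
\end{proof}

Let $\ell_0=0$ and $\ell_{d+1}=1+m\ell_d$. Then $\ell_m=1+m+\cdots+m^{m-1}\le 2m^{m-1}$. From a set that is dangerous for a long word, we build a finite configuration with no $m$-good coloring. It is a variant of the tree hypergraph of Pach, Tardos and T\'oth \cite{PTT09}. The rays play the role of the sets of siblings, and the finite edges play the role of the branches.

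\begin{claim}\label{tree}
Let $P$ be dangerous for a word $w$ of length $\ell_d$, and let $A$ be $h(P)$-small. Then there are a finite set $X\subset C(w)\setminus A$, a finite family $\mathcal U$ of rays, and a finite family $\mathcal F$ of finite edges with the following properties.

{\rm (a)} The set $X$ and all members of $\mathcal U$ lie in $W_{\ge h(P)}$.

{\rm (b)} For every $U\in\mathcal U$ we have $|U\cap X|\ge m$, and $U\setminus C(w)$ is $n$-small for some $n$.

{\rm (c)} $P$ is an initial segment of every member of $\mathcal F$.

{\rm (d)} If $R\subset X$ meets every member of $\mathcal U$, then there is an $F\in\mathcal F$ with $F\cap X\subset R$ and $|F\cap X|\ge d$.
\end{claim}

\begin{proof}
For $d=0$, let $X$ and $\mathcal U$ be empty, and let $\mathcal F$ consist of one finite edge with initial segment $P$.

Suppose that the claim holds for $d$, and let $w$ have length $\ell_{d+1}$. Write $w=Cw_1\ldots w_m$, where each $w_i$ has length $\ell_d$, and put $T=T(P,w)\subset C$. By Claim \ref{private}, there is a ray $U$, starting at some $n\ge h(P)$, such that $U\setminus T$ is $n$-small. As $A$ is $n$-small and $U$ is not, the set $(U\cap T)\setminus A$ is infinite.

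For each $z$ in this set, fix a set $P_z$ witnessing that $z\in T$. Thus $\max P_z=z$, and $P$ is an initial segment of $P_z$. By Claim \ref{subword}, $P_z$ is dangerous for every $w_i$ and has at most $N$ points. By the $\Delta$-system lemma for sets of bounded size, there are an infinite set $Y\subset(U\cap T)\setminus A$ and a finite set $K$ such that $P_z\cap P_{z'}=K$ for all distinct $z,z'\in Y$. We may assume that every point of $Y$ is larger than every point of $K$.

For $i=1,\ldots,m$ in turn, we choose a point $z_i\in Y$ and a configuration $(X_i,\mathcal U_i,\mathcal F_i)$, where all points of $X_i$ are larger than $z_i$. Suppose this has been done for all $j<i$, and put
$$A_i=A\cup(U\setminus T)\cup\bigcup_{j<i}\ \bigcup_{U'\in\mathcal U_j}\bigl(U'\setminus C(w_j)\bigr).$$
Every sufficiently large $z_i\in Y$ satisfies the following conditions.
\begin{enumerate}
\item[(1)] For $j<i$, the point $z_i$ is larger than $z_j$, than all points of $X_j$, and than all points of all members of $\mathcal F_j$.
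\item[(2)] For $j<i$, the set $P_{z_i}$ is disjoint from $\{z_j\}\cup X_j$.
\item[(3)] The set $A_i$ is $h(P_{z_i})$-small.
\end{enumerate}
Indeed, (1) involves only finitely many points. The points to be avoided in (2) lie outside $K$, so each of them belongs to at most one $P_z$ with $z\in Y$. Finally, $A_i$ is $n'$-small for some $n'$, by (b) for the earlier configurations, and $h(P_z)$ tends to infinity with $z$. Choose such a $z_i$, and obtain $(X_i,\mathcal U_i,\mathcal F_i)$ by applying the induction hypothesis to $P_{z_i}$, $w_i$ and $A_i$. By (a), all points of $X_i$ and of the rays in $\mathcal U_i$ are larger than $z_i$.

Now set
$$X=\{z_1,\ldots,z_m\}\cup\bigcup_iX_i,\qquad \mathcal U=\{U\}\cup\bigcup_i\mathcal U_i,\qquad \mathcal F=\bigcup_i\mathcal F_i.$$
Then $X\subset C(w)\setminus A$, and (a) and (c) are immediate. Property (b) is inherited by the members of the $\mathcal U_i$. It holds for $U$, because $U$ contains $z_1,\ldots,z_m$ and $U\setminus C(w)\subset U\setminus T$.

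It remains to check (d). The set $X_i$ avoids $U\setminus T\subset A_i$. It also avoids $T$, since $C$ is disjoint from $C(w_i)$. Therefore $U\cap X=\{z_1,\ldots,z_m\}$. Let $R\subset X$ meet every member of $\mathcal U$, and let $i$ be the {\em largest} index with $z_i\in R$.

Consider any $U'\in\mathcal U_i$. All its points are larger than $z_i$. For $j>i$, the set $X_j$ avoids $U'\setminus C(w_i)\subset A_j$, and it avoids $C(w_i)$ since it lies in $C(w_j)$. Hence
$$U'\cap X\subset X_i\cup\{z_{i+1},\ldots,z_m\}.$$
By the choice of $i$, it follows that $R\cap X_i$ meets $U'$. So, by induction, there is an $F\in\mathcal F_i$ with $F\cap X_i\subset R$ and $|F\cap X_i|\ge d$.

The points of $F$ not exceeding $z_i$ form the set $P_{z_i}$. By (2), the only one of them in $X$ is $z_i$. By (1), $F$ misses $\{z_j\}\cup X_j$ for every $j>i$. Thus $F\cap X=\{z_i\}\cup(F\cap X_i)$. This set lies in $R$ and has at least $d+1$ points.
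\end{proof}

\begin{claim}\label{nodanger}
No set is dangerous for a word of length $\ell_m$.
\end{claim}

\begin{proof}
Otherwise apply Claim \ref{tree} with $d=m$ and $A=\emptyset$, and take an $m$-good red-blue coloring of $X$. By (b), the red points meet every member of $\mathcal U$. By (d), some edge has at least $m$ points in $X$, all of them red. This is a contradiction.
\end{proof}

\subsection{Selection algorithm; Proof of Lemma \ref{key}}

We construct $Z$ as a union of finite blocks, together with a sequence of indices $n_0<n_1<\cdots$.

\bigskip

\noindent{\sc Ray-Selection}

\begin{itemize}
\item[]{\sl Start with $n_0=0$ and $n_1=1$. For $l=0,1,\ldots$ do the following.

1. Consider the sets $T(P,w)$, where $h(P)\le n_l$ and $w$ is a nonempty word. Let $A_l$ be the union of those among them that are $n_l$-small. Put $D_l=W_{\ge n_{l+1}}\setminus A_l$.

2. Apply Claim \ref{block} with $j=r$ to the set $D_l$ and to the family of rays starting at some $n$ with $n_l\le n<n_{l+1}$. Let $B_l\subset G_l\subset D_l$ be the resulting sets.

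3. Choose $n_{l+2}>n_{l+1}$ so that $h(G_l)\le n_{l+2}$.

Finally, put $Z=B_0\cup B_1\cup\cdots$.}
\end{itemize}

Only finitely many pairs $(P,w)$ occur in Step 1, so $W\setminus D_l$ is $n_l$-small. A ray starting at $n\ge n_l$ is not $n_l$-small, hence it meets $D_l$ in an infinite set. Thus Step 2 can be carried out, and $Z$ meets every ray. Note also that $G_l\subset W_{\ge n_{l+1}}\setminus W_{\ge n_{l+2}}$. So the sets $G_l$ are pairwise disjoint, and each $J_i$ meets at most one of them.

\begin{claim}\label{few}
An edge $F$ with at most $N$ points meets at most $4m^m$ of the blocks $B_l$.
\end{claim}

\begin{proof}
Otherwise $F$ meets at least $2m^m$ blocks whose indices have the same parity. Pick a point of $F$ from each of them. By Claim \ref{classes}, these points represent at least $2m^{m-1}\ge\ell_m$ classes. So, writing $\ell=\ell_m$, we find points $z_1<\cdots<z_\ell$ of $F$, lying in distinct classes $C_1,\ldots,C_\ell$, such that $z_i\in B_{l_i}$ and $l_{i+1}\ge l_i+2$.

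Let $P_0=\emptyset$ and $P_i=\{x\in F: x\le z_i\}$. We show by downward induction that $P_i$ is dangerous for the word $C_{i+1}\ldots C_\ell$. For $i=\ell$ this holds by definition. Let $i<\ell$, and put $l=l_{i+1}$ and $T=T(P_i,C_{i+1}\ldots C_\ell)$. The set $P_{i+1}$ shows that $z_{i+1}\in T$. We have $h(P_i)\le n_l$; this is trivial for $i=0$, and otherwise it follows from $h(P_i)\le n_{l_i+2}$. Since $z_{i+1}\in B_l$ lies outside $A_l$, the set $T$ is not $n_l$-small. Hence it is not $h(P_i)$-small either, which completes the induction.

The case $i=0$ contradicts Claim \ref{nodanger}.
\end{proof}

Now let $F$ be an edge with $|F\setminus Z|<r$. The numbers $d_l=|F\cap(G_l\setminus B_l)|$ add up to at most $|F\setminus Z|$. So Claim \ref{block} gives
$$|F\cap B_l|\le m^2d_l+m\le m^2r$$
for every $l$. Property (i) follows, because $J_i$ meets at most one block. Property (ii) follows by summing the first inequality over the blocks that meet $F$ and using Claim \ref{few}. This proves Lemma \ref{key}. $\Box$

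\subsection{Proof of Theorem \ref{dual}}

We return to a closed hypergraph on $V=\mathbb N$ that is finitely $(2,m)$-colorable and finitely $(k,r)$-colorable.

\begin{claim}\label{gap}
There are integers $0=a_0<a_1<\cdots$ with the following property. If an edge $E$ misses the interval $I_j=[a_j,a_{j+1})$, then $E\cap[0,a_j)$ is also an edge.
\end{claim}

\begin{proof}
Suppose that $a_j$ is given, and that $A\subset[0,a_j)$ is not an edge. Since the hypergraph is closed, for all sufficiently large $a$ there is no edge $E$ with $E\cap[0,a)=A$. There are finitely many such sets $A$, so one value $a_{j+1}>a_j$ works for all of them.
\end{proof}

Put $M=5m^{m+1}kr$ and $N=M+r+2m^2r^2$.

\bigskip

\noindent{\sc Two-Level-Coloring}

\begin{itemize}
\item[]{\sl 1. For $0\le p<kr$, let $W_p$ be the union of the intervals $I_j$ with $j\equiv2p\pmod{2kr}$. Apply Lemma \ref{key} to the trace on $W_p$, with these intervals as $J_0,J_1,\ldots$ and with parameters $N$ and $r$. Let $Z_p\subset W_p$ be the resulting set. Give all points of $Z_p$ the color $p\bmod k$.

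2. Let $L$ be the set of the remaining vertices. Color $L$ by Claim \ref{compact}, so that every finite edge with at least $r$ points in $L$ contains all $k$ colors.}
\end{itemize}

Observe that $L$ contains every $I_j$ with $j$ odd. We show that every edge $E$ with $|E|\ge M$ contains all colors.

\smallskip

Case 1. $E$ is finite. We may assume that $E$ is minimal under inclusion among the edges with at least $M$ points. It is enough to prove that $|E\cap L|\ge r$, so suppose that $|E\cap L|<r$. Then properties (i) and (ii) of Lemma \ref{key} apply to each $E\cap W_p$.

First we bound the size of $E$. Let its $M$th smallest point lie in $I_j$. Among $I_{j+1},\ldots,I_{j+2r}$ there are $r$ intervals with odd index, so $E$ misses one of them, say $I_i$. By Claim \ref{gap}, $E\cap[0,a_i)$ is an edge with at least $M$ points, and by minimality it equals $E$. Hence all points of $E$ after the first $M$ lie in $I_j\cup\cdots\cup I_{j+2r-1}$. By (i), each of these $2r$ intervals contains at most $m^2r$ points of $E\setminus L$. Therefore $|E|\le M+r+2m^2r^2=N$.

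Now we can use (ii). Summing it over all $p$, we obtain
$$|E|\le|E\cap L|+m^2|E\cap L|+4m^{m+1}kr<(m^2+1)r+4m^{m+1}kr\le M,$$
a contradiction.

\smallskip

Case 2. $E$ is infinite and misses infinitely many intervals $I_j$. By Claim \ref{gap}, $E$ contains arbitrarily large finite edges, so we are done by Case 1.

\smallskip

Case 3. $E$ meets all but finitely many intervals. Let $j$ be the least index such that $E$ meets every $I_i$ with $i\ge j$, and put $E_0=E\cap[0,a_j)$. If $j=0$, then $E_0$ is empty. Otherwise $E$ misses $I_{j-1}$, so $E_0=E\cap[0,a_{j-1})$ is a finite edge by Claim \ref{gap}.

Fix a color $\gamma$, and consider the $r$ indices $p$ with $p\equiv\gamma\pmod k$. If $E_0$ misses $W_p$ for one of them, then $E\cap W_p$ is a ray of the trace on $W_p$. It meets $Z_p$, so $E$ contains color $\gamma$.

Otherwise $E_0$ has a point in each of these $r$ disjoint sets $W_p$. If one of these points is in the corresponding $Z_p$, then it has color $\gamma$. If not, then $E_0$ is a finite edge with at least $r$ points in $L$, and it contains color $\gamma$ by Step 2.

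\smallskip

In each case $E$ contains all colors, and Theorem \ref{dual} is proved. $\Box$

\section{Polygons and octants; Proof of Theorem \ref{geom}}

We use the following results on finite families.

\begin{itemize}
\item For every open convex polygon there is a constant $\alpha$ such that, for every $k$, every finite family of its translates is $(k,\alpha k)$-decomposable \cite{GV11}.
\item Every finite family of translates of an open octant is $(2,9)$-decomposable and, for every $k$, $(k,9k^{5.09})$-decomposable \cite{KP15,CKMU14}.
\end{itemize}

Both statements hold for closed sets as well. Indeed, given a finite family of closed translates, choose one point for each subfamily that occurs as the set of members containing a point. Replace the members by translates of a slightly larger open homothet, so that no incidence with the chosen points changes, and decompose the new family.

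By Theorem \ref{main}, countable families are therefore $(k,M)$-decomposable, where $M=O(k^2)$ for a fixed closed convex polygon and $M=O(k^{6.09})$ for a closed octant. We pass to arbitrary families by a Lindel\"of-type argument, in the spirit of \cite{Pa10}. Let $\mathcal S$ be any family of translates of the polygon or of the octant.

\begin{claim}\label{lindelof}
There is a countable subfamily $\mathcal C\subset\mathcal S$ with the following property. If a point lies in the interior, or in the relative interior of a facet, of a member of $\mathcal S\setminus\mathcal C$, then it lies in infinitely many members of $\mathcal C$.
\end{claim}

\begin{proof}
Let $Q$ be an open ball with rational center and radius, and let $u$ be the outer unit normal of a facet. There are countably many pairs $(Q,u)$. For each pair, consider the members $S$ for which
$$S\cap Q=\{y\in Q:\langle u,y\rangle\le b_S\}$$
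with some real number $b_S$, and fix such a number for each of them. Select countably many of these members so that every value $b_S$ is at most a selected value. Remove them and repeat, infinitely many times. If $S$ is never selected, then in each round we select a new member containing $S\cap Q$.

Let $\mathcal C$ consist of all members selected for some pair. If $x$ is in the interior of $S\notin\mathcal C$, or in the relative interior of one of its facets, then $S$ is considered for some pair $(Q,u)$ with $x\in Q$. The claim follows.
\end{proof}

\begin{claim}\label{hall}
Suppose that some subsets of a set, called groups, are given. If each group has exactly $nk$ elements and each element is in at most $n$ groups, then there is a coloring in which every group contains all of $k$ colors.
\end{claim}

\begin{proof}
The union of any $j$ groups has at least $jk$ elements. Apply M.~Hall's theorem on distinct representatives of a possibly infinite family of finite sets \cite{H48} to $k$ copies of each group. Every group receives $k$ representatives of its own, and we give them different colors.
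\end{proof}

Split $\mathcal C$ into $k$ color classes, each covering all points that $\mathcal C$ covers at least $M$ times. Call the other points {\em exceptional}. We color $\mathcal S\setminus\mathcal C$ so as to take care of them.

\smallskip

(a) Suppose that the members are $n$-gons. By Claim \ref{lindelof}, an exceptional point is a vertex of every member of $\mathcal S\setminus\mathcal C$ that contains it. If $\mathcal S$ covers it at least $M+nk$ times, choose $nk$ such members as a group. Each member is in at most $n$ groups. By Claim \ref{hall}, $\mathcal S$ is $(k,M+nk)$-decomposable.

\smallskip

(b) Suppose that the members are octants of the form $\{x\in\mathbb R^3: x_i\le b_i,\ i=1,2,3\}$, where $b$ is the apex. For a line $e$ parallel to the $i$th axis, let $\mathcal S_e$ consist of the members of $\mathcal S\setminus\mathcal C$ with apex on $e$. We form disjoint groups of size $3k$ in $\mathcal S_e$ as follows.

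Remove members with maximal $b_i$ one at a time, stopping when $3k$ have been removed or when no maximal member exists. If $3k$ were removed, they form the only group. Otherwise, if any members remain, choose among them a sequence along which $b_i$ strictly increases to its supremum, and cut this sequence into consecutive groups. In either case, a point of $e$ that lies in at least $3k$ members of $\mathcal S_e$ lies in all members of some group.

Each octant is in at most three groups, so we can color $\mathcal S\setminus\mathcal C$ by Claim \ref{hall}. Let $x$ be an exceptional point that $\mathcal S$ covers at least $M+9k$ times. By Claim \ref{lindelof}, every member of $\mathcal S\setminus\mathcal C$ containing $x$ has its apex on one of the three axis-parallel lines through $x$. For one of these lines $e$, the point $x$ lies in at least $3k$ members of $\mathcal S_e$, so it is covered in all colors. Thus $\mathcal S$ is $(k,M+9k)$-decomposable.

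Finally, as observed in \cite{KP12}, every positive homothet of a suitable fixed triangle in the plane $x_1+x_2+x_3=0$ is the intersection of this plane with one of our octants. All triangles are affinely equivalent, so the statement on triangles follows. $\Box$

\section{Infinite-fold coverings; Proof of Theorem \ref{example}}

The construction uses the infinitely branching tree, as does the indecomposable covering by rectangles in \cite{EMS11}. For each finite sequence $s$ of positive integers, define a closed interval $I_s=[l_s,r_s]$ of length $\lambda_s$. Let $I_\emptyset=[0,1]$, and let $I_{s1},I_{s2},\ldots$ be pairwise disjoint subintervals of $I_s$ with $\lambda_{sj}=4^{-j}\lambda_s$. We call $sj$ a {\em child} of $s$. Note that for each $\varepsilon>0$ only finitely many of the intervals are longer than $\varepsilon$.

For $l\le r$ and $\lambda>0$, put
$$\Delta(l,r,\lambda)=\{(a,b)\in\mathbb R^2: a\le r,\ b\ge l,\ b-a\le\lambda\}.$$
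These are positive homothets of one closed triangle. A point $(a,b)$ with $a\le b$ belongs to $\Delta(l,r,\lambda)$ if and only if the interval $[a,b]$ meets $[l,r]$ and has length at most $\lambda$. For each child $v$ of each sequence $u$, take the triangle $\Delta_v=\Delta(l_v,r_v,\lambda_u)$.

We mark two kinds of points.

\begin{itemize}
\item For a finite sequence $s$, mark $p_s=(l_s,r_s)$. It lies in $\Delta_v$ exactly when $v$ is an initial segment of $s$ or a child of $s$.
\item For an infinite sequence $\sigma$, let $x_\sigma$ be the common point of the intervals of its finite initial segments, and mark $p_\sigma=(x_\sigma,x_\sigma)$. It lies in $\Delta_v$ exactly when $v$ is an initial segment of $\sigma$.
\end{itemize}

So every marked point is covered infinitely many times. Every unmarked point $q$ lies in infinitely many positive homothets that contain no marked point. If $q$ is off the diagonal $a=b$, this is because the marked points do not accumulate at $q$. If $q=(x,x)$, then $x$ lies in only finitely many intervals $I_s$, and we can take $\Delta(x,x,\varepsilon)$ for all small $\varepsilon>0$. Adding these triangles, we obtain an infinite-fold covering of the plane.

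Suppose that it splits into a red and a blue infinite-fold covering. The point $p_s$ lies in infinitely many red triangles, so every $s$ has a child $v$ with $\Delta_v$ red. Following such children from the empty sequence, we get an infinite sequence $\sigma$ for which all triangles containing $p_\sigma$ are red. This is a contradiction.

A splitting into infinitely many coverings could be merged into two infinite-fold coverings, so it is impossible too. A splitting into any finite number of coverings exists by Theorem \ref{geom}(b). $\Box$

\section{Remarks; The three versions compared}

1. The table lists the sources of the positive results for closed sets. In the first row the finite version is the hypothesis.

\bigskip
{\footnotesize
\begin{tabular}{c|c|c|c|}
 & finite & countable & total\\
\hline
any set & assumed & Corollary \ref{equiv} & ?\\
\hline
centrally symmetric convex polygon & \cite{P86} & \cite{KT15} & \cite{KT15}\\
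\hline
convex polygon & \cite{PT10} & Theorem \ref{geom} & Theorem \ref{geom}\\
\hline
octant & \cite{KP12} & Theorem \ref{geom} & Theorem \ref{geom}
\end{tabular}}
\bigskip

We do not know whether Theorem \ref{dual} holds for uncountable vertex sets, which would fill in the missing entry. Countability is essential in {\sc Ray-Selection}, where each block has to avoid only finitely many small sets.

\medskip

2. Theorem \ref{dual} applies equally to colorings of points. Suppose that for some family of ranges, every finite point set has a two-coloring in which all ranges with at least $m\ge2$ points contain both colors. Then the same holds for every countable point set, with $10m^{m+2}$ in place of $m$.

\medskip

3. We have not optimized the constants. It would be interesting to decide whether the bound $5m^{m+1}kr$ in Theorem \ref{main} can be replaced by $O(r)$.

\end{document}
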